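\documentclass{amsart}

\title[An obstruction to tensor categories of weight modules]{{\bf An obstruction to tensor categories of weight modules for affine Lie algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cY{\mathcal{Y}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\ghat{\widehat{\mathfrak{g}}}
\newcommand\fsl{\mathfrak{sl}}
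\newcommand\fsp{\mathfrak{sp}}
\newcommand\one{\mathbf{1}}
\newcommand\ad{\operatorname{ad}}
\newcommand\eps{\varepsilon}
\newcommand{\pair}[1]{\langle{#1}\rangle}

\begin{document}

\begin{abstract}
Let $\frg$ be a simple Lie algebra of rank at least $3$, not of type $C$, and let $k$ be a non-integral level. We show that the relaxed highest weight modules of the simple affine vertex operator algebra $L_k(\frg)$ and their spectral flows are not contained in any vertex tensor category. The same holds for $\fsl_3$ when $2k\notin\ZZ$. The reason is that commutativity of intertwining operators forces a four-point function, which we compute as a ${}_4F_3$ series, that is singular at $z_1=-z_2$.

We also treat types $C$ and $G_2$ for modules with finite dimensional weight spaces. As a result, at a non-integral admissible level, these modules can form a vertex tensor category only if $\frg=\fsl_2$, or if $k$ has denominator $2$ and $\frg$ is $\fsl_3$ or $\fsp_{2r}$.
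\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weight modules of affine Lie algebras}
Let $L_k(\frg)$ be the simple affine vertex operator algebra of a simple Lie algebra $\frg$ at level $k$. Tensor products of its ordinary modules have been constructed in many cases. Kazhdan and Lusztig treated negative and irrational shifted levels \cite{KL}. The theory of Huang, Lepowsky and Zhang \cite{HLZ} applies at admissible levels \cite{CHY}, and Creutzig and Yang extended it to many non-admissible ones \cite{CY}. See \cite{MY, Mc} for later developments.

At a non-integral admissible level, conformal field theory needs more than the ordinary modules. Modularity of characters and the Verlinde formula involve relaxed highest weight modules and their spectral flows \cite{CR, KR, KRW}. Creutzig and Yang name the construction of vertex tensor categories for such modules as the long-term goal of the subject \cite[Sec.~1.5]{CY}. For $\frg=\fsl_2$ this goal has been reached. The weight modules form a vertex tensor category \cite{C}, which is rigid \cite{CMY, NORW} and is described by a quantum supergroup \cite{CL}. There is a similar result for the $\beta\gamma$-system \cite{AW}. In this paper we show that the goal cannot be reached in general.

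\subsection{Main results}
A \emph{weight module} is a direct sum of simultaneous eigenspaces of $L_0$ and a fixed Cartan subalgebra $\frh\subset\frg$. We say that it is of \emph{finite type} if these eigenspaces are finite dimensional. Let $\theta$ be the highest root.

\begin{theorem}\label{thm:A}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\frg$ is of type $A_r$ or $B_r$ with $r\geq 3$, $D_r$ with $r\geq 4$, $E_6$, $E_7$, $E_8$ or $F_4$, and $k\notin\ZZ$;
\item[(B)] $\frg=\fsl_3$ and $2k\notin\ZZ$.
\end{itemize}
Then no vertex tensor category of $L_k(\frg)$-modules contains all spectral flows of the irreducible relaxed highest weight modules of finite type. In case {\rm(A)}, no vertex tensor category contains the Weyl group conjugates of the single highest weight module $L_k((k+1)\theta)$.
\end{theorem}

The theorem puts no finiteness condition on the other objects of the category. It uses only the convergence, associativity and commutativity properties of two intertwining operators, which we list in Section \ref{sec:vtc}. Irreducible modules with infinite dimensional weight spaces are known to exist at admissible levels \cite{AFR}, and one might hope to obtain a tensor category by including them. Theorem \ref{thm:A} shows that this does not help.

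For the remaining Lie algebras of rank at least $2$ we prove a weaker statement.

\begin{theorem}\label{thm:B}
Suppose that $\frg=\fsp_{2r}$ with $r\geq 2$ and $2k\notin\ZZ$, or that $\frg$ is of type $G_2$ and $k\notin\ZZ$. Then a vertex tensor category containing all irreducible weight $L_k(\frg)$-modules of finite type must contain a module with an infinite dimensional generalized weight space.
\end{theorem}

\subsection{Applications}
The two theorems immediately give the following.

\begin{cor}\label{cor:main}
Let $k\notin\ZZ$, for instance a non-integral admissible level. Let $\cC$ be a category of weight $L_k(\frg)$-modules of finite type that contains all the irreducible ones. If $\cC$ is a vertex tensor category, then
\begin{enumerate}
\item $\frg=\fsl_2$, or
\item $\frg=\fsl_3$ and $k\in\frac12+\ZZ$, or
\item $\frg=\fsp_{2r}$ and $k\in\frac12+\ZZ$.
\end{enumerate}
\end{cor}

So the examples on which the general expectation rests, such as $L_k(\fsl_2)$, $L_{-3/2}(\fsl_3)$ and the even subalgebras $L_{-1/2}(\fsp_{2r})$ of $\beta\gamma$-systems, all belong to a short list of exceptions.

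\subsection{The obstruction}
We construct two intertwining operators whose product is an elementary function. In a tensor category this product can be rewritten in the opposite order, through some module $N$. We do not need to identify $N$. It is enough to compute one of its matrix coefficients, and this leads to an iterate of intertwining operators equal to
\begin{equation}\label{eq:intro}
(z_1-z_2)^{-2\lambda}\,{}_4F_3\!\left(\begin{matrix}-\lambda,\ \lambda-k,\ -\lambda,\ \lambda-k\\ 1,\ -\frac k2,\ \frac{1-k}2\end{matrix}\,;\,-\frac{(z_1-z_2)^2}{4z_1z_2}\right),
\end{equation}
where $\lambda=k+1$ in case (A) and $\lambda=-k-3$ in case (B). This function is singular at $z_1=-z_2$, where no two insertion points meet.

Our modules are generated by complex powers of root vectors, an idea of Malikov, Feigin and Fuchs \cite{MFF}, in the form of Mathieu's twisted localization \cite{Ma}. Singularities away from the diagonals are known for $\fsl_2$ correlators that depend on auxiliary isospin variables \cite{ZF}. Their position depends on those variables, and by \cite{C} they do not occur for weight modules at admissible levels. The singularity of \eqref{eq:intro} occurs for weight vectors and has a fixed position.

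\subsection{Outlook}
Three questions remain open here. We do not decide whether the modules in Theorem \ref{thm:B} lie in some larger vertex tensor category. We do not construct tensor categories in cases (2) and (3) of Corollary \ref{cor:main}. Finally, our argument uses highest weight modules for several Borel subalgebras, so it does not address the category $\mathcal O$ of a single one.

\section{Affine vertex operator algebras}

\subsection{Preliminaries}
Throughout, $k\notin\ZZ$, $V=L_k(\frg)$ and $\NN=\ZZ_{\geq0}$. We write $V^k(\frg)$ for the universal affine vertex operator algebra. Long roots have squared length $2$, and we identify $\frh$ with $\frh^*$. Root vectors are chosen with $(e_\gamma,e_{-\gamma})=1$. We write $x(n)$ for $x\otimes t^n\in\ghat$ and
\[
x(z)=\sum_{n\in\ZZ}x(n)z^{-n-1},\qquad x^+(z)=\sum_{n<0}x(n)z^{-n-1}.
\]
The modes of $v\in V$ are $v_{(j)}$. We call $v$ \emph{neutral of weight $\Delta$} if $L_0v=\Delta v$ and $v$ has $\frh$-weight $0$, and we then set $o(v)=v_{(\Delta-1)}$.

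Modules are weak modules, and intertwining operators may be logarithmic. A \emph{relaxed highest weight module} is generated by a weight vector that is killed by all $x(n)$ with $n>0$. The \emph{spectral flow} by a coweight $h$ is the twist by the automorphism of $\ghat$ with $e_\gamma(n)\mapsto e_\gamma(n-(\gamma,h))$. Spectral flows and automorphisms of $\frg$ preserve the class of $V$-modules \cite{Li}.

\subsection{Vertex tensor categories}\label{sec:vtc}
Let $\cC$ be a full subcategory of $V$-modules containing $V$. Matrix coefficients of an object $W$ are taken with respect to a restricted dual $W'\subset W^*$. We require that $W'$ is the graded dual when $W$ is a weight module of finite type, and that the transposes of the coefficients of intertwining operators preserve restricted duals. Both conditions hold in the setting of \cite{HLZ}. For intertwining operators among objects of $\cC$, consider the products and iterates
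\[
\pair{w',\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3},\qquad \pair{w',\cY^1(\cY^2(w_1,z_1-z_2)w_2,z_2)w_3}.
\]
As usual these series are taken to be determined by their sums. This is automatic if the exponents are real, as in \cite{HLZ}, or lie in finitely many cosets of $\ZZ$.

\begin{definition}
In this paper, $\cC$ is called a \emph{vertex tensor category} if it has the following properties.
\begin{itemize}
\item[(T1)] Products converge absolutely for $|z_1|>|z_2|>0$, and iterates converge absolutely for $|z_2|>|z_1-z_2|>0$. Their sums continue analytically along every path on which $z_1$, $z_2$ and $z_1-z_2$ are nonzero.
\item[(T2)] Every iterate equals a product on the common domain, and conversely.
\item[(T3)] Given $\cY_1,\cY_2$, there are an object $N$ and intertwining operators $\cY_3,\cY_4$ such that the product $\pair{w',\cY_3(w_2,z_2)\cY_4(w_1,z_1)w_3}$ through $N$ is the analytic continuation of $\pair{w',\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3}$ along a path independent of the vectors.
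\end{itemize}
\end{definition}

Every tensor category in the sense of Huang, Lepowsky and Zhang has these properties. Properties (T1) and (T2) are the convergence and associativity from which its associativity isomorphism is built \cite[Parts V--VIII]{HLZ}. To obtain (T3), write the product as an iterate, apply skew-symmetry to the inner operator, and write the result as a product again. Our theorems therefore apply to vertex tensor categories in the usual sense.

\subsection{Twisted localization}
Let $M$ be a $V$-module and $f=e_\gamma(n)$. Since $\ad f$ is locally nilpotent on $U(\ghat)$, the Ore localizations $U(\ghat)_f$ and $M_f$ exist. For $v\in V$ we have
\[
[f,Y(v,z)]=\sum_{i\geq0}\binom ni z^{n-i}\,Y(e_\gamma(i)v,z).
\]
Every sufficiently long product of operators $e_\gamma(i)$ with $i\geq0$ kills $v$. Hence for $w\in M$ and $\mu\in\NN$,
\begin{equation}\label{eq:loc}
Y(v,z)f^\mu w=\sum_{j\geq0}\binom\mu j f^{\mu-j}\big((-\ad f)^jY(v,z)\big)w,
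\end{equation}
where the range of $j$ and the lowest power of $z$ are bounded independently of $\mu$.

For $\lambda\in\CC$, let $M_f^\lambda=f^\lambda M_f$ be a copy of the vector space $M_f$. It is spanned by the vectors $f^\mu w$ with $\mu\in\lambda+\ZZ$ and $w\in M$.

\begin{lemma}[cf.~\cite{Ma}]\label{lem:loc}
Formula \eqref{eq:loc} with $\mu\in\lambda+\ZZ$ makes $M_f^\lambda$ a $V$-module.
\end{lemma}
\begin{proof}
We must check the module axioms and the compatibility with the relation $f^\mu(fw)=f^{\mu+1}w$. After multiplication by $f^{-\mu}$, each coefficient of these identities is an equality between two polynomials in $\mu$ with values in $M_f$. It holds for $\mu\in\NN$, so it holds for all $\mu$.
\end{proof}

We refer to this argument as \emph{interpolation}. As a $\ghat$-module, $M_f^\lambda$ is the twist of $M_f$ by an automorphism of $U(\ghat)_f$.

\begin{lemma}\label{lem:reflect}
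Suppose that the irreducible highest weight $\ghat$-module $L(\Lambda)$ is a $V$-module, and that $a=\pair{\Lambda,\alpha_i^\vee}\notin\ZZ$ for an affine simple root $\alpha_i$. Then $L(s_i\cdot\Lambda)$ is a $V$-module.
\end{lemma}
\begin{proof}
Let $f$ be the root vector of $-\alpha_i$ and $m$ the highest weight vector. No power of $f$ kills $m$, so $f^{a+1}m$ is a nonzero vector of $L(\Lambda)_f^{a}$. It is singular of weight $s_i\cdot\Lambda$.
\end{proof}

\section{Intertwining operators}

\subsection{Complex powers of a current}
Let $\beta$ be a long root and $e=e_\beta(-1)$. The following relations hold for $\mu\in\NN$, and hence for all $\mu$:
\begin{equation}\label{eq:rel}
\begin{aligned}
e_\gamma(0)\,e^\mu\one&=0 &&\text{if }(\gamma,\beta)\geq0,\\
e_\gamma(j)\,e^\mu\one&=0 &&\text{if }j\geq1\text{ and }(\gamma,j)\neq(-\beta,1),\\
h(j)\,e^\mu\one&=0 &&\text{if }j\geq1\text{ and }h\in\frh,\\
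e_{-\beta}(1)\,e^\mu\one&=\mu(k-\mu+1)\,e^{\mu-1}\one.
\end{aligned}
\end{equation}
Also $L_0e^\mu\one=\mu e^\mu\one$. Assume that
\begin{equation}\label{eq:lambda}
\lambda\notin\ZZ,\qquad k-\lambda\notin\NN,
\end{equation}
and let $S_\beta^\lambda\subset V_e^\lambda$ be the submodule generated by $u_\beta=e^\lambda\one$.

\begin{prop}\label{prop:S}
The module $S_\beta^\lambda$ is an irreducible weight module of finite type. The vector $u_\beta$ spans its weight space and has the lowest conformal weight among vectors of its $\frh$-weight. Moreover, $S_\theta^{k+1}=L_k((k+1)\theta)$.
\end{prop}
\begin{proof}
Grade by $L_0-\frac12\beta(0)$. Then $e$ has degree $0$, and all other operators $e_\gamma(-j)$ and $h(-j)$ with $j\geq1$ have degree at least $\frac12$. The space $V_e^\lambda$ is spanned by the vectors $e^\mu b\one$, where $b$ is a monomial in these other operators. The weight of such a vector determines the degree of $b$, and the weight and $b$ determine $\mu$. This proves the assertions about weight spaces.

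By \eqref{eq:rel} no power of $e$ kills $\one$. As $V$ is simple, $V_e$ and $V_e^\lambda$ are simple $U(\ghat)_f$-modules for $f=e$. So every nonzero submodule of $V_e^\lambda$ contains $e^{\lambda+j}\one$ for some $j\in\NN$. By \eqref{eq:rel} and \eqref{eq:lambda} it then contains $u_\beta$, which proves irreducibility. The last assertion follows from \eqref{eq:rel}.
\end{proof}

Let $u_\beta'\in(S_\beta^\lambda)'$ be the weight vector with $\pair{u_\beta',u_\beta}=1$. The grading in the proof shows that
\begin{equation}\label{eq:neutral}
v_{(j)}s=0\quad\text{if $v$ is neutral of weight $\Delta$ and $j\geq\Delta$,}
\end{equation}
whenever $s$ is $u_\beta$, $u_\beta'$, or a vector $e_{\pm\beta}(-1)^n\one$ of $V$ or $V^k(\frg)$. In particular $L_1$ kills these vectors. For $n\in\NN$ put
\[
c_n=(n!)^2\binom kn\neq0 .
\]

\begin{prop}\label{prop:Phi}
There are polynomials $\Phi_d(\mu)$, $d\in\NN$, whose values are neutral vectors of weight $d$ in the subalgebra of $V$ generated by $e_{\pm\beta}$, such that
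\begin{equation}\label{eq:Phin}
c_n^{-1}\,Y(e_{-\beta}(-1)^n\one,z)\,e^n\one=\sum_{d\geq0}\Phi_d(n)z^{d-2n}\qquad(n\in\NN).
\end{equation}
There is an intertwining operator $\cY_\beta$ of type $\binom{V}{(S_\beta^\lambda)'\ S_\beta^\lambda}$ with
\[
\cY_\beta(u_\beta',z)u_\beta=\sum_{d\geq0}\Phi_d(\lambda)z^{d-2\lambda}.
\]
\end{prop}
\begin{proof}
Write $S=S_\beta^\lambda$. Starting from the vertex operator of $S'$, apply skew-symmetry and then take the adjoint (\cite[Sec.~5.4--5.5]{FHL}, \cite[Part II]{HLZ}). Identify $V'$ with $V$ by the invariant form. This gives $\cY_\beta$. Since $L_1$ kills $u_\beta$ and $u_\beta'$, after rescaling we have
\[
(v,\cY_\beta(u_\beta',z)u_\beta)=z^{-2\lambda}\pair{u_\beta',Y^\circ(v,-z^{-1})u_\beta}\qquad(v\in V),
\]
where $Y^\circ$ is the opposite vertex operator. The bracket on the right is the coefficient of $e^\lambda\one$ in $Y^\circ(v,-z^{-1})e^\lambda\one$. By \eqref{eq:loc} it is polynomial in $\lambda$. As the form is nondegenerate on each $V_{(d)}$, this defines the polynomials $\Phi_d$, and $\Phi_0=\one$.

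The same construction with $V$ in place of $S$ returns $Y$. Applied to $e^n\one$ and $e_{-\beta}(-1)^n\one$, it gives \eqref{eq:Phin} up to a scalar, which the term $d=0$ determines. The assertion about the values of $\Phi_d$ holds for $\mu\in\NN$ by \eqref{eq:Phin}, and hence for all $\mu$.
\end{proof}

\subsection{Action on highest weight modules}
Keep $\lambda$ as in \eqref{eq:lambda}. For a coweight $\varpi$, let $M(\varpi)$ be the irreducible level $k$ module generated by a vector $m_\varpi$ of $\frh$-weight $\lambda\varpi$ with
\[
x(n)m_\varpi=0\quad(n>0),\qquad e_\gamma(0)m_\varpi=0\quad((\gamma,\varpi)\geq0).
\]
It is the irreducible module of highest weight $\lambda\varpi$ for any Borel subalgebra for which $\varpi$ is dominant. By \eqref{eq:rel}, if $\lambda=k+1$ and $\beta$ is a long root, then $M(\beta)=S_\beta^{k+1}$ and $M(\beta)'=M(-\beta)$.

\begin{prop}\label{prop:Y}
Suppose that $M(\varpi)$ is a $V$-module and that $\beta$ is a long root with $(\beta,\varpi)=-1$. Then there is an intertwining operator $\cY$ of type $\binom{M(\varpi+\beta)}{S_\beta^\lambda\ M(\varpi)}$ with
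\begin{equation}\label{eq:star}
\cY(u_\beta,z)m_\varpi=z^{-\lambda}\sum_{r\geq0}\frac{z^r}{(r!)^2}\,e_\beta^+(z)^r\,e_{-\beta}(0)^r\,m_{\varpi+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Write $M=M(\varpi)$, $m=m_\varpi$, $f=e_\beta(0)$ and $R(z)=\sum_{j\geq1}e_\beta(j)z^{-j}$. For $v\in V$, $w\in M$ and $n\in\NN$, the formula for normally ordered products gives the following equality in $M_f((z))$:
\begin{equation}\label{eq:no}
z^nf^{-n}Y(e^nv,z)w=\sum_{r,s\geq0}\binom nr\binom{n-r}s z^re_\beta^+(z)^rf^{-n}Y(v,z)f^{n-r-s}R(z)^sw.
\end{equation}
Here $R(z)^sw=0$ for large $s$. By \eqref{eq:loc}, the right side is a series $P_{v,w}(n;z)$ whose coefficients are polynomials in $n$ and whose powers of $z$ are bounded below. For $\mu\in\lambda+\ZZ$ set
\[
\widetilde\cY(e^\mu v,z)w=z^{-\mu}f^\mu P_{v,w}(\mu;z).
\]
By interpolation, $\widetilde\cY$ is well defined and satisfies the Jacobi identity and the $L_{-1}$-derivative property. So it is an intertwining operator of type $\binom{M_f^\lambda}{V_e^\lambda\ M}$.

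It remains to map $M_f^\lambda$ onto $M(\varpi+\beta)$. We have $e_{-\beta}(0)f^\mu m=\mu(\lambda-\mu+1)f^{\mu-1}m$ for all $\mu$. Thus $m\neq0$ in $M_f$, and
\begin{equation}\label{eq:sl2}
e_{-\beta}(0)f^{\lambda+1}m=0,\qquad e_{-\beta}(0)^rf^\lambda m=(r!)^2\binom\lambda r f^{\lambda-r}m\neq0.
\end{equation}
The vectors $f^{\lambda-r}m$ generate $M_f^\lambda$, so $f^\lambda m$ alone generates it. By \eqref{eq:sl2}, $e_{-\beta}(0)$ is locally nilpotent on $U(\ghat)f^{\lambda+1}m$, and so this submodule does not contain $f^\lambda m$.

Choose a generic real $h\perp\beta$ close to $\varpi+\frac12\beta$. If $\gamma$ is a root with $(\gamma,h)>0$, then $|(\gamma,\beta)|\leq1$. So the integers $(\gamma,\varpi)$ and $(\gamma,\varpi+\beta)$ are at least $-\frac12$, hence nonnegative. These $e_\gamma(0)$ and the $x(n)$ with $n>0$ span an $\ad f$-stable space that kills $m$, so they kill $f^\lambda m$. Therefore $M_f^\lambda/U(\ghat)f^{\lambda+1}m$ is a nonzero highest weight module of weight $\lambda(\varpi+\beta)$ for the positive system $\{\beta\}\cup\{\gamma:(\gamma,h)>0\}$. Its irreducible quotient is $M(\varpi+\beta)$, and we send $f^\lambda m$ to $m_{\varpi+\beta}$. Composing with $\widetilde\cY$ gives $\cY$. Formula \eqref{eq:star} follows from \eqref{eq:no} with $v=\one$ and $w=m$, and from \eqref{eq:sl2}.
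\end{proof}

\subsection{A product of two intertwining operators}\label{sec:product}
From here to the end of Section \ref{sec:four} we work in the two cases of Theorem \ref{thm:A}.

In case (A), choose a subsystem $\{\eps_i-\eps_j:1\leq i\neq j\leq4\}$ of long roots. Put $\lambda=k+1$ and $\varpi_j=\eps_j-\eps_4$ for $j=1,2,3$. The $M(\varpi_j)$ are $V$-modules by Proposition \ref{prop:S}.

In case (B), put $\lambda=-k-3$, and let $\varpi_j=\eps_j$ be the weights of the standard representation. By Lemma \ref{lem:reflect}, $L(s_1s_0\cdot k\Lambda_0)$ is a $V$-module. Its affine Dynkin labels are $(0,-k-3,2k+3)$. Every automorphism of the affine Dynkin diagram is a composite of a spectral flow and an automorphism of $\frg$. So the irreducible module with labels $(2k+3,-k-3,0)$ is a $V$-module. It is $M(\varpi_1)$, and the other $M(\varpi_j)$ are its Weyl group conjugates.

In both cases \eqref{eq:lambda} holds, and $\frg$ contains $\fsl_3$ with matrix units $e_{ij}$ as long root vectors. We abbreviate
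\[
M_j=M(\varpi_j),\quad m_j=m_{\varpi_j},\quad S_{ij}=S^\lambda_{\eps_i-\eps_j},\quad u_{ij}=u_{\eps_i-\eps_j}.
\]
Proposition \ref{prop:Y} gives intertwining operators $\cY_{ij}$ of type $\binom{M_i}{S_{ij}\ M_j}$. Define
\[
\Xi(z_1,z_2)=\sum_{0\leq p\leq r}\frac{z_1^{r-p}z_2^p}{(p!\,r!)^2}\big((z_1-z_2)e_{32}^+(z_2)-e_{32}(0)\big)^p\,e_{23}(0)^p\,e_{13}^+(z_1)^r\,e_{31}(0)^r .
\]
This series does not depend on $\lambda$. The part of it that raises conformal weight by $l$ is a homogeneous polynomial of degree $l$ in $z_1,z_2$, with coefficients in $U(\widehat{\fsl}_3)$. For $l=0$ this part is $1$.

\begin{prop}\label{prop:product}
With $(z_1-z_2)^{-\lambda}$ expanded in nonnegative powers of $z_2$,
\[
\cY_{13}(u_{13},z_1)\,\cY_{32}(u_{32},z_2)\,m_2=z_2^{-\lambda}(z_1-z_2)^{-\lambda}\,\Xi(z_1,z_2)\,m_1 .
\]
\end{prop}
\begin{proof}
By \eqref{eq:rel}, $e_{23}(0)u_{13}=0$ and $e_{32}(j)u_{13}=0$ for $j\geq1$. By the commutator formula, $\cY_{13}(u_{13},z_1)$ commutes with $e_{23}(0)$ and with each $e_{32}(-j)-z_1^{-j}e_{32}(0)$. So it commutes with
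\[
E=e_{32}^+(z_2)-(z_1-z_2)^{-1}e_{32}(0).
\]
Substitute $e_{32}^+(z_2)=E+(z_1-z_2)^{-1}e_{32}(0)$ in \eqref{eq:star}, and use the $\fsl_2$ relation
\[
e_{32}(0)^se_{23}(0)^{p+s}m_3=\frac{(p+s)!\,s!}{p!}\binom{\lambda-p}s\,e_{23}(0)^pm_3 .
\]
The sum over $s$ is then a binomial series, and we obtain
\[
\cY_{32}(u_{32},z_2)m_2=z_2^{-\lambda}\sum_{p\geq0}\frac{z_2^p}{(p!)^2}\Big(1-\frac{z_2}{z_1}\Big)^{p-\lambda}E^p\,e_{23}(0)^p\,m_3 .
\]
Now apply $\cY_{13}(u_{13},z_1)$, move it to the right, and use \eqref{eq:star} again. The terms with $p>r$ vanish, because $e_{23}(0)$ commutes with $e_{13}^+(z_1)$, kills $m_1$, and satisfies $(\ad e_{23})^2e_{31}=0$.
\end{proof}

\section{A singular four-point function}\label{sec:four}

\subsection{Integral exponents}\label{sec:model}
We shall compute by comparison with $V^k(\fsl_4)$, also in case (B). For $n\in\NN$, consider its vectors
\[
u_{ij}^{n}=e_{ij}(-1)^n\one,\qquad m_j^{n}=e_{j4}(-1)^n\one\qquad(1\leq i\neq j\leq3).
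\]
They satisfy the relations for $\widehat{\fsl}_3$ used above, with $\lambda=n$, and $e_{ij}(0)^nm_j^n=n!\,m_i^n$. So \eqref{eq:star} holds for the operator $Y(u_{ij}^n,z)/n!$ acting on $m_j^n$, and the proof of Proposition \ref{prop:product} applies to these operators. Put
\[
w_n=e_{13}(-1)^ne_{24}(-1)^n\one,\qquad w_n'=\one'\circ e_{41}(1)^ne_{32}(1)^n,
\]
where $\one'$ is the vacuum functional. The constant term of $Y(u_{13}^n,z_1)m_2^n$ is $w_n$. Exchanging the two vertex operators by locality and taking the constant term in $z_1$, we get
\begin{equation}\label{eq:model}
Y(u_{32}^n,z)\,w_n=(-1)^n(n!)^2\,z^{-2n}\,\Xi(0,z)\,m_1^n .
\end{equation}

With $(a)_j=a(a+1)\cdots(a+j-1)$, define
\begin{align*}
F(a,b;X)&=\sum_{j\geq0}\frac{(-a)_j(a-k)_j(-b)_j(b-k)_j}{(j!)^2\,(-k)_{2j}}\,(4X)^j\\
&={}_4F_3\!\left(\begin{matrix}-a,\ a-k,\ -b,\ b-k\\ 1,\ -\frac k2,\ \frac{1-k}2\end{matrix}\,;X\right),
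\end{align*}
and from now on let $X=-(z_1-z_2)^2/(4z_1z_2)$.

\begin{lemma}\label{lem:tau}
For $p,n\in\NN$ we have $\pair{w_n',w_n}\neq0$ and
\[
\pair{w_n',e_{21}(z_1)^pe_{12}(z_2)^pw_n}=c_p\,\pair{w_n',w_n}\,(z_1-z_2)^{-2p}F(p,n;X).
\]
\end{lemma}
\begin{proof}
Introduce formal variables $x_{ij}$ and put
\[
\tau_k=\big\langle\one',\,e^{x_{41}e_{41}(1)+x_{32}e_{32}(1)}\,e^{x_{21}e_{21}(z_1)}\,e^{x_{12}e_{12}(z_2)}\,e^{x_{13}e_{13}(-1)+x_{24}e_{24}(-1)}\one\big\rangle .
\]
Its coefficients are polynomials in $k$. For a positive integer $k$ they can be computed in $L_1(\fsl_4)^{\otimes k}$. Hence $\tau_k=\tau_1^k$ for all $k$.

In $L_1(\fsl_4)$ we have $e_{ij}(z)^2=0$, so only square-free monomials of total weight $0$ occur in $\tau_1$. There are six of them. At level $k$ the commutation relations give
\[
\pair{w_1',w_1}=-k,\qquad \pair{w_1',e_{21}(z_1)e_{12}(z_2)w_1}=-\frac{k^2}{(z_1-z_2)^2}+\frac{k^2-k}{z_1z_2},
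\]
and the other coefficients are two- and three-point functions of currents. We find $\tau_1=(1+A)(1+B)+C+D$, where
\[
A=\frac{x_{12}x_{21}}{(z_1-z_2)^2},\quad B=-x_{13}x_{32}x_{24}x_{41},\quad C=\frac{x_{13}x_{32}x_{21}}{z_1},\quad D=\frac{x_{24}x_{41}x_{12}}{z_2}.
\]
Note that $CD=4XAB$. So the term of $\tau_1^k$ that contains the monomial in the $x_{ij}$ of $A^pB^n$ is
\[
A^pB^n\sum_{j=0}^{\min(p,n)}\frac{(-k)_{2j}}{(j!)^2}\binom{k-2j}{p-j}\binom{k-2j}{n-j}(4X)^j .
\]
Since $\binom{k-2j}{p-j}=\binom kp(-p)_j(p-k)_j/(-k)_{2j}$, this equals $A^pB^n\binom kp\binom knF(p,n;X)$. The lemma follows, with $\pair{w_n',w_n}=(-1)^n(n!)^4\binom kn$.
\end{proof}

\subsection{The matrix coefficient forced by commutativity}
The next lemma recovers matrix coefficients of an unknown module from an intertwining operator defined on it.

\begin{lemma}\label{lem:transfer}
Let $\cY$ be an intertwining operator of type $\binom{P}{S\ N}$. Let $s\in S$ and $v\in V$ satisfy $v_{(j)}s=0$ for $j\geq\Delta$. Then for $w\in N$ and $p'\in P'$,
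\begin{equation}\label{eq:transfer}
\pair{p',\cY(s,z)Y(v,y)w}=(z-y)^{-\Delta}\Big[(z-y)^\Delta\pair{p',Y(v,y)\cY(s,z)w}\Big],
\end{equation}
where $(z-y)^{-\Delta}$ is expanded in nonnegative powers of $y$.
\end{lemma}
\begin{proof}
By the commutator formula, the expression in square brackets is $(z-y)^\Delta$ times the left side. The powers of $y$ on the left side are bounded below, so we may divide.
\end{proof}

\begin{remark}\label{rem:transfer}
We use the lemma as follows. Suppose that the coefficients of $z^{2\lambda}[\,\cdots]$ in \eqref{eq:transfer} are the values at $\lambda$ of certain polynomials. Suppose that for each $n\in\NN$, the values of the same polynomials at $n$ are the coefficients of $z^{2n}[\,\cdots]$ in a second situation, where the powers of $y$ are bounded below independently of $n$. Then the polynomials attached to sufficiently negative powers of $y$ vanish identically, and multiplication by $(z-y)^{-\Delta}$ involves only finite sums. Hence the left sides of \eqref{eq:transfer}, multiplied by $z^{2\lambda}$ and $z^{2n}$, are again the values at $\lambda$ and $n$ of one series with polynomial coefficients.
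\end{remark}

\begin{prop}\label{prop:state}
Let $\cC$ be a vertex tensor category containing $M_1$, $M_2$, $M_3$, $S_{13}$ and $S_{32}$. Then there are an object $N$ and vectors $w\in N$, $w'\in N'$ with the following property. For every $v\in V^k(\fsl_3)$ that is neutral of weight $\Delta$, there is a polynomial $Q_v$ such that
\[
\pair{w',Y(v,y)w}=Q_v(\lambda)\,y^{-\Delta},\qquad \frac{\pair{w_n',Y(v,y)w_n}}{\pair{w_n',w_n}}=Q_v(n)\,y^{-\Delta}\quad(n\in\NN).
\]
\end{prop}
\begin{proof}
Apply (T3) to the product in Proposition \ref{prop:product}. We obtain an object $N$ and intertwining operators $\cY_3,\cY_4$ such that, after rescaling $\cY_3$,
\[
\cY_3(u_{32},z_2)\,\cY_4(u_{13},z_1)\,m_2=z_2^{-\lambda}(z_2-z_1)^{-\lambda}\,\Xi(z_1,z_2)\,m_1,
\]
now expanded in nonnegative powers of $z_1$. Let $w\in N$ be the coefficient of $z_1^0(\log z_1)^0$ in $\cY_4(u_{13},z_1)m_2$. Then
\begin{equation}\label{eq:forced}
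\cY_3(u_{32},z)\,w=z^{-2\lambda}\,\Xi(0,z)\,m_1 .
\end{equation}
Let $m_1'\in M_1'$ be the weight vector dual to $m_1$. Let $w'\in N'$ be the coefficient of $z^{-2\lambda}(\log z)^0$ in $\pair{m_1',\cY_3(u_{32},z)\,\cdot\,}$.

The counterpart of $m_1'$ in $V^k(\fsl_4)$ is $d_n=c_n^{-1}\one'\circ e_{41}(1)^n$, which satisfies $\pair{d_n,m_1^n}=1$. Since $d_n\circ e_{32}(j)=0$ for $j\leq0$, the coefficient of $z^{-2n}$ in $\pair{d_n,Y(u_{32}^n,z)\,\cdot\,}$ is $c_n^{-1}w_n'$.

The vectors $m_1$ and $m_1^n$ generate highest weight $\widehat{\fsl}_3$-modules of level $k$, with weights $\lambda\eps_1$ and $n\eps_1$. On these, $m_1'$ and $d_n$ are the projections to the highest weight line. Therefore
\[
\pair{m_1',Y(v,y)\Xi(0,z)m_1}\qquad\text{and}\qquad\pair{d_n,Y(v,y)\Xi(0,z)m_1^n}
\]
can be computed in Verma modules, and they are the values at $\lambda$ and $n$ of one series with polynomial coefficients. By \eqref{eq:loc}, applied twice in $V^k(\fsl_4)$, the powers of $y$ in $Y(v,y)w_n$ are bounded below independently of $n$.

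By \eqref{eq:neutral} we may now apply Lemma \ref{lem:transfer} and Remark \ref{rem:transfer} to \eqref{eq:forced} and \eqref{eq:model}. Taking the coefficients of $z^{-2\lambda}$ and $z^{-2n}$, we see that $\pair{w',Y(v,y)w}$ and $a_n\pair{w_n',Y(v,y)w_n}$ are the values at $\lambda$ and $n$ of one series with polynomial coefficients. Here the constant $a_n$ does not depend on $v$, and $v=\one$ shows that $a_n=\pair{w_n',w_n}^{-1}$. For every $n$ only the power $y^{-\Delta}$ occurs, so the same is true for $\lambda$.
\end{proof}

\begin{theorem}\label{thm:function}
Let $N,w,w'$ be as in Proposition \ref{prop:state}, and let $\alpha=\eps_1-\eps_2$. As series in $(z_1-z_2)/z_2$,
\[
\pair{w',Y_N\big(\cY_\alpha(u_\alpha',z_1-z_2)u_\alpha,\,z_2\big)w}=(z_1-z_2)^{-2\lambda}F(\lambda,\lambda;X).
\]
\end{theorem}
\begin{proof}
Put $t=(z_1-z_2)/z_2$, so that $X=-t^2/(4(1+t))$. Write $F(a,b;X)=\sum_dF_d(a,b)t^d$, where each $F_d$ is a polynomial. Let $\Phi_d$ be as in Proposition \ref{prop:Phi} for the root $\alpha$. We claim that
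\begin{equation}\label{eq:claim}
\pair{w',Y(\Phi_d(a),y)w}=F_d(a,\lambda)\,y^{-d}\qquad(a\in\CC).
\end{equation}
Both sides are polynomial in $a$, so we may take $a=p\in\NN$. By \eqref{eq:Phin}, $\Phi_d(p)$ is then the image of the coefficient $v\in V^k(\fsl_3)$ of $z^{d-2p}$ in $c_p^{-1}Y(u_{21}^p,z)u_{12}^p$. Lemma \ref{lem:tau} and associativity in $V^k(\fsl_4)$ give $Q_v(n)=F_d(p,n)$ for all $n\in\NN$. Hence $Q_v(\lambda)=F_d(p,\lambda)$, which proves \eqref{eq:claim}. The theorem is the case $a=\lambda$.
\end{proof}

\subsection{The singularity}

\begin{lemma}\label{lem:sing}
Put $z_2=1$ and $z_1=e^{i\varphi}$. The function $F(\lambda,\lambda;X)$ is analytic along $0\leq\varphi<\pi$, and it does not extend holomorphically to $\varphi=\pi$.
\end{lemma}
\begin{proof}
We have $X=\sin^2(\varphi/2)$. By \eqref{eq:lambda} the series $G(X)=F(\lambda,\lambda;X)$ does not terminate, so its radius of convergence is $1$. This gives the first assertion. The series solves a hypergeometric equation of order $4$ with singular points $0,1,\infty$. Hence $G$ is not holomorphic at $X=1$. At that point the equation has exponents $0,1,2$ and $s=k+\frac32$, and it has three linearly independent holomorphic solutions \cite[Sec.~2]{BH}.

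Suppose that $G$ extends holomorphically to $\varphi=\pi$. Then it is a holomorphic function of the local coordinate $\cos(\varphi/2)=\sqrt{1-X}$. So $G$ is bounded near $X=1$ and is fixed by the square of the local monodromy.

If $2k\notin\ZZ$, then $G=G_0+(1-X)^sG_1$ with $G_0,G_1$ holomorphic at $1$ and $G_1\neq0$. This is impossible, since $2s\notin\ZZ$. If $2k\in\ZZ$, then $k\in\frac12+\ZZ$, so all exponents are integers and the local monodromy is unipotent. It must then fix $G$. Thus $G$ is single-valued and bounded, hence holomorphic at $X=1$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that a vertex tensor category contains
\begin{equation}\label{eq:list}
M_1,\quad M_2,\quad M_3,\quad S_{13},\quad S_{32},\quad S_{12},\quad S_{12}'.
\end{equation}
Theorem \ref{thm:function} then exhibits \eqref{eq:intro} as an iterate of intertwining operators among its objects. By Lemma \ref{lem:sing}, this iterate cannot be continued to $(z_1,z_2)=(-1,1)$ along the upper unit semicircle. This contradicts (T1).

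In case (A), each module in \eqref{eq:list} is $M(\beta)$ for a long root $\beta$, so it is a Weyl group conjugate of $L_k((k+1)\theta)$. In case (B), the $M_j$ are highest weight modules. The operator $L_0-\eps_i(0)$ has eigenvalues in $\NN$ on $V$ and commutes with $e_{ij}(-1)$, so it has eigenvalues in $\NN$ on $S_{ij}$. Hence some spectral flow of $S_{ij}$ has conformal weights bounded below, and the same is true of $S_{ij}'$. By Proposition \ref{prop:S}, these flows are irreducible relaxed highest weight modules of finite type.
\end{proof}

\begin{remark}
The formula shows why the denominator $2$ is special for $\fsl_3$. At such an admissible level $2k+3\in\NN$, so the parameter $\lambda-k=-2k-3$ makes the series \eqref{eq:intro} terminate.
\end{remark}

\section{Types \texorpdfstring{$C$}{C} and \texorpdfstring{$G_2$}{G2}}

\subsection{A criterion for infinite dimensional weight spaces}

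\begin{prop}\label{prop:infinite}
Let $\beta$ be a long root and $e=e_\beta(-1)$. Let $M$ be an irreducible weight $V$-module of finite type. Suppose that $M$ has a weight vector $m\neq0$ such that
\begin{enumerate}
\item $e_{\pm\beta}(j)m=0$ for all $j\geq0$;
\item the weight spaces containing $e^nm$, $n\in\NN$, have unbounded dimension.
\end{enumerate}
Then a vertex tensor category containing all irreducible weight modules of finite type contains a module with an infinite dimensional generalized weight space.
\end{prop}
\begin{proof}
Let $A\subset V$ be the subalgebra generated by $e_{\pm\beta}$. By (1), $a_{(j)}m=0$ for $a\in A$ and $j\geq0$. So $\iota(a)=a_{(-1)}m$ is a map of $A$-modules, and $Y(a,z)m=\iota(e^{zL_{-1}}a)$. Let $\lambda$ satisfy \eqref{eq:lambda}. By Proposition \ref{prop:Phi},
\[
Y_M\big(\cY_\beta(u_\beta',z_1-z_2)u_\beta,z_2\big)m=\sum_{d\geq0}(z_1-z_2)^{d-2\lambda}\,\iota\big(e^{z_2L_{-1}}\Phi_d(\lambda)\big).
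\]
Each weight component is $(z_1-z_2)^{-2\lambda}$ times a polynomial. By (T2), this iterate equals a product $\cY_1(u_\beta',z_1)\cY_2(u_\beta,z_2)m$ through some object $N$. Let $w\in N$ be the coefficient of $z_2^0(\log z_2)^0$ in $\cY_2(u_\beta,z_2)m$. It is a generalized weight vector, and
\[
\cY_1(u_\beta',z)w=\sum_{d\geq0}z^{d-2\lambda}\iota(\Phi_d(\lambda)).
\]
For $n\in\NN$, \eqref{eq:Phin} gives
\[
c_n^{-1}Y(e_{-\beta}(-1)^n\one,z)\,e^nm=\sum_{d\geq0}z^{d-2n}\iota(\Phi_d(n)).
\]
In particular $e^nm\neq0$. Let $v\in V$ be neutral. By \eqref{eq:loc} and \eqref{eq:neutral}, Lemma \ref{lem:transfer} and Remark \ref{rem:transfer} apply. They show that the matrix coefficients of
\[
z^{2\lambda}\cY_1(u_\beta',z)\,o(v)w\qquad\text{and}\qquad c_n^{-1}z^{2n}Y(e_{-\beta}(-1)^n\one,z)\,o(v)e^nm
\]
are the values at $\lambda$ and $n$ of the same polynomials.

Fix $n$, and let $D$ be the dimension of the weight space of $e^nm$. As $M$ is irreducible, there are neutral vectors $v_1,\dots,v_D$ such that the $o(v_i)e^nm$ form a basis of that space \cite[Prop.~4.5.6]{LL}. As $V$ is simple, $Y(a,z)x\neq0$ for all nonzero $a\in V$ and $x\in M$ \cite[Prop.~11.9]{DL}. So the $D$ series $Y(e_{-\beta}(-1)^n\one,z)o(v_i)e^nm$ are linearly independent. Hence some $D\times D$ minor formed from the above polynomials is a nonzero polynomial. If $\lambda$ is not one of its roots, then $o(v_1)w,\dots,o(v_D)w$ are linearly independent.

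These minors, one for each $n$, do not depend on $\lambda$. Choose a real $\lambda$ satisfying \eqref{eq:lambda} outside the countable set of their roots. By (2), the generalized weight space of $w$ is infinite dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We verify the hypotheses of Proposition \ref{prop:infinite}.

{\bf Case 1: $\frg=\fsp_{2r}$ and $2k\notin\ZZ$.} Write the roots as $\pm2\eps_i$ and $\pm\eps_i\pm\eps_j$, and put
\[
a=e_{2\eps_1}(-1),\qquad b=e_{\eps_1+\eps_2}(-1),\qquad c=e_{2\eps_2}(-1).
\]
These commuting operators and the three opposite affine root vectors generate a copy of $\fsp_4$ in $\ghat$. For this subalgebra, $\CC[a,b,c]\one$ is a quotient of a generalized Verma module induced from a character of the Siegel parabolic. The highest weight pairs with the coroots of the nilradical to give $k$, $2k$ and $k$. None of these is an integer, so the generalized Verma module is irreducible \cite[Thm.~9.12]{Hu}. Thus the vectors $a^ib^jc^l\one$ are linearly independent in $V$.

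Choose $\mu\notin\ZZ\cup(k+\ZZ)$, and take $M=S^\mu_{2\eps_2}$, $m=c^\mu\one$ and $\beta=2\eps_1$. Condition (1) follows from \eqref{eq:rel}, which also shows that $M$ contains $c^{\mu-j}\one$ for every $j\in\NN$. The $n+1$ vectors $a^{n-j}b^{2j}c^{\mu-j}\one$ with $0\leq j\leq n$ are linearly independent and have the same weight as $a^nm$. This gives (2).

{\bf Case 2: $\frg$ is of type $G_2$.} Let $\alpha_1$ be the long and $\alpha_2$ the short simple root, so that $\theta=2\alpha_1+3\alpha_2$. By Lemma \ref{lem:reflect}, $L(s_1s_0\cdot k\Lambda_0)$ is a $V$-module. Its Dynkin labels at $\alpha_0$ and $\alpha_1$ are $0$ and $-k-3$. So its highest weight vector $m$ is killed by $e_\theta(j)$ for $j\geq-1$ and by $e_{-\theta}(j)$ for $j\geq1$. Its top space is an infinite dimensional irreducible $\frg$-module $E$, say of highest weight $\nu$.

The elements of $\frg$ that act locally finitely on $E$ form a subalgebra \cite{Fe}. It contains the Borel subalgebra and does not contain $e_{-\alpha_1}$. Hence the root vectors $e_{-\alpha_1-j\alpha_2}$ with $0\leq j\leq3$ are not locally finite, and so they act injectively on $E$. For any $\eta$ in the root lattice and all large $n$, the element $n\theta-\eta$ is a sum of roots $\alpha_1+j\alpha_2$. It follows that $\dim E_{\nu-\eta}\leq\dim E_{\nu-n\theta}$ for large $n$. Infinite dimensional irreducible weight modules with bounded multiplicities exist only in types $A$ and $C$ \cite{BBL}. Therefore $\dim E_{\nu-n\theta}$ is unbounded.

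Since $(\theta,\alpha_1)=1$, there is a spectral flow $M$ of $L(s_1s_0\cdot k\Lambda_0)$ on which $e_\theta(j)$ and $e_{-\theta}(j)$ act as $e_\theta(j-1)$ and $e_{-\theta}(j+1)$ did before. Then $M$, $m$ and $\beta=-\theta$ satisfy (1) and (2). \qed

\end{document}
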